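# Minimal Degenerations of Symmetric Subgroup Orbit Closures on Flag Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every symmetric pair $(G,K)$, we determine the singularity of a $K$-orbit closure on $G/B$ along each orbit of codimension one in it. The transverse slice is a curve fixed by an involution of a toric Kazhdan–Lusztig variety, and we give a formula for its coordinate ring. Exactly five singular curves occur. Only nodes occur in the classical types, while every split exceptional form has orbit closures that are not seminormal. As an application, we list all symmetric pairs whose orbit closures are all normal.

**Index words:** Flag variety, Symmetric subgroup, Orbit closure, Minimal degeneration, Normality, Toric variety

## 1. Introduction and Preliminaries

Let $G$ be a simple, simply connected complex algebraic group with an involution $\theta$. The fixed subgroup $K=G^\theta$ is connected and has finitely many orbits on the flag variety $X$ of $G$ [Mat79]. We name the pair $(G,K)$ by the corresponding real form $\mathfrak g_{\mathbb R}$.

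Wyser [Wys12] computed the equivariant cohomology classes of the orbit closures for the classical pairs, and in type $A$ interpreted the closures as universal degeneracy loci. His divided difference calculations do not depend on the singularities of the closures. Finer invariants, such as classes in $K$-theory, do depend on them (see [WY17]).

Unlike Schubert varieties, $K$-orbit closures need not be normal. Examples were given by Barbasch and Evens [BE94] and by Pin [Pin01]; see also [Per14]. Brion [Bri01] proved normality when the weak order graph has no double edges, and Achinger and Perrin [AP16] covered the simply laced Hermitian pairs. For $K=S(GL_p\times GL_q)$ much more is known [WWY18, GJL26].

A first step toward the singularities of any family of orbit closures is to classify its *minimal degenerations*, the singularities attached to adjacent orbits in the closure order. This was done for nilpotent orbits in [KP82, FJLS17] and for affine Grassmannians in [MOV05]. We do it here for $K$-orbits, where adjacent orbits always differ in dimension by one [RS90].

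Besides the node $y^2=x^2$, the cusp $y^2=x^3$ and the tacnode $y^2=x^4$, we need two unions of four lines:
$$\mathcal L_3=\{x_1^2=x_2^2=x_3^2\}\subset\mathbb C^3,\qquad \mathcal L_4=\text{the coordinate axes in }\mathbb C^4 .$$

**Theorem 1.1.** *Let $Y$ be a $K$-orbit closure and $Q_0\subset Y$ an orbit of codimension one. The transverse slice to $Q_0$ in $Y$ is a smooth curve, a node, a cusp, a tacnode, $\mathcal L_3$ or $\mathcal L_4$. The last four occur for exactly the following real forms.*

| Slice | Real forms |
|---|---|
| cusp | $G_{2(2)}$ |
| tacnode | $F_{4(4)}$ |
| $\mathcal L_3$, and also $\mathcal L_4$ | $F_{4(4)},\ E_{6(6)},\ E_{7(7)},\ E_{8(8)}$ |

A seminormal curve singularity is a union of coordinate axes. So the cusp, the tacnode and $\mathcal L_3$ are not seminormal, and we obtain the following.

**Corollary 1.2.** *All $K$-orbit closures are seminormal in codimension one if and only if $\mathfrak g_{\mathbb R}$ is not a split exceptional form.*

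Each split exceptional form therefore has orbit closures that are not Du Bois [Sai00], and whose reductions modulo large primes are not Frobenius split [BK05, §1.2].

Our main application is a complete list of the pairs for which normality always holds.

**Theorem 1.3.** *There is a non-normal $K$-orbit closure if and only if $\mathfrak g_{\mathbb R}$ is one of the following:*

1. *$\mathfrak{sl}(m,\mathbb R)$ with $m\ge5$;*
2. *$\mathfrak{sp}(2m,\mathbb R)$ with $m\ge 3$;*
3. *$\mathfrak{so}(p,q)$ with $p\ge q\ge3$ and $(p,q)\ne(3,3),(4,4)$;*
4. *$E_{6(6)},\ E_{6(2)},\ E_{7(7)},\ E_{7(-5)},\ E_{8(8)},\ E_{8(-24)},\ F_{4(4)},\ G_{2(2)}$.*

Theorem 1.1 is proved in two steps. First, we place the slice of Mars and Springer [MS98] in the fixed locus of an involution of a Kazhdan–Lusztig variety. This is the geometric counterpart of Hultman's treatment of twisted involutions as fixed points in the Bruhat order [Hul05]. For adjacent orbits, a dimension count forces that variety to be toric, and this gives a formula for the slice in all types. Second, a length identity reduces the possible toric varieties to root systems of rank at most four.

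Section 2 gives the formula. Sections 3 and 4 apply it to the exceptional and classical types. Section 5 proves Theorem 1.3 and states what remains open. The case-by-case work is in Appendix A.

### 1.1. Notation

We regard $X$ as the variety of Borel subgroups. Let $\Lambda$ be the weight lattice, $\Phi$ the root system and $W$ the Weyl group. A pair $T\subset B$ identifies the characters of $T$ with $\Lambda$, so that the roots of $B$ are negative. For a nonzero vector $\delta$, which need not be a root, $s_\delta$ is the orthogonal reflection in $\delta^\perp$.

For $\psi\in\operatorname{Aut}(\Phi)$, let $\ell(\psi)$ be the number of positive roots that $\psi$ makes negative. If $\psi$ is an involution, let $r(\psi)$ be the dimension of its $(-1)$-eigenspace.

Each coset of $W$ in $\operatorname{Aut}(\Phi)$ has a Bruhat order. It is generated by the relations $\psi<s_\beta\psi$, where $\beta>0$ and $\psi^{-1}\beta>0$. Multiplication by $-1$ reverses it. A Bruhat relation in a root subsystem, with the induced positive roots, also holds in $\Phi$.

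### 1.2. Orbits and twisted involutions

We use the following facts from [Spr85, RS90]. In a connected reductive group with involution, every Borel subgroup $B$ contains a $\theta$-stable maximal torus $T$, and any two such tori are conjugate under $B^\theta$. Thus an orbit $Q$ determines an involution $\theta_Q$ of $\Lambda$, namely the action of $\theta$ on the characters of $T\subset B\in Q$.

All the $\theta_Q$ lie in one coset $W\theta_*$, where $\theta_*$ is a diagram automorphism. The largest value of $r(\theta_Q)$ is the real rank of $\mathfrak g_{\mathbb R}$.

Fix $T\subset B$ with $T$ stable under $\theta$, and suppose that $n_i=g_i^{-1}\theta(g_i)$ normalizes $T$ for $i=1,2$. The conjugacy statement gives
$$Kg_1B=Kg_2B\iff n_2=t^{-1}n_1\theta(t)\ \text{ for some }t\in T. \tag{1}$$

Every orbit is reached from a closed orbit by steps in the weak order, each raising the dimension by one. A complex step raises $\ell(\theta_Q)$ by two and preserves $r(\theta_Q)$. A noncompact imaginary step raises both by one. Hence
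$$2\dim Q-\ell(\theta_Q)-r(\theta_Q)\ \text{ is independent of }Q. \tag{2}$$

For $\psi\in W\theta_*$, let $B_\psi\supset T$ be the Borel subgroup with roots $\psi\Phi^-$. Write $\operatorname{pos}(B_1,B_2)=\psi$ if $(B_1,B_2)$ is $G$-conjugate to $(B,B_\psi)$. Then
$$\operatorname{pos}(B_1,\theta B_1)=\theta_Q\ \text{ for }B_1\in Q,\qquad \operatorname{pos}(\theta B_2,\theta B_1)=\operatorname{pos}(B_1,B_2)^{-1}. \tag{3}$$

### 1.3. Slices

Fix an orbit $Q_0$, a point $B\in Q_0$ and a $\theta$-stable maximal torus $T\subset B$. Put $\theta_0=\theta_{Q_0}$ and
$$\Psi=\{\beta>0:\theta_0\beta>0\},\qquad \mathfrak v=\bigoplus_{\beta\in\Psi}\mathfrak g_\beta .$$
The involution $\sigma=-d\theta$ preserves $\mathfrak v$, and $\sigma(t\xi)=\theta(t)\sigma(\xi)$ for $t\in T$. Let $\mathfrak s=\mathfrak v^\sigma$, and define
$$\iota:\mathfrak s\to X,\qquad \iota(\xi)=\exp(-\xi/2)\cdot B .$$

Since $\mathfrak g=\mathfrak v\oplus(\mathfrak b+\theta\mathfrak b)$, we have $\mathfrak g=\mathfrak s\oplus(\mathfrak k+\mathfrak b)$. The cocharacter $2\rho^\vee+\theta_0(2\rho^\vee)$ takes values in $K$ and contracts $\mathfrak v$ to $0$. It follows that the action map $K\times\mathfrak s\to X$ is smooth, that $\iota^{-1}(Q_0)=\{0\}$, and that every orbit meeting $\iota(\mathfrak s)$ has $Q_0$ in its closure. The *transverse slice* to $Q_0$ in an orbit closure $Y$ is the reduced scheme $\iota^{-1}(Y)$.

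For an involution $\theta_1\ge\theta_0$ in $W\theta_*$, put
$$Z=\{\xi\in\mathfrak v:\ \operatorname{pos}(B,\exp(\xi)\cdot B_{\theta_0})\le\theta_1\}.$$
This is a Kazhdan–Lusztig variety, the intersection of a Schubert variety with an opposite cell. It is $T$-stable and irreducible, of dimension
$$n=\ell(\theta_1)-\ell(\theta_0)$$
[KL79, Lemma A.4]. By (3), it is $\sigma$-stable. For $\xi\in\mathfrak s$, the position $\operatorname{pos}(B,\exp(\xi)\cdot B_{\theta_0})$ is the involution attached to the orbit of $\iota(\xi)$.

A nonzero point of a root space $\mathfrak g_\beta\subset\mathfrak v$ has position $s_\beta\theta_0$. Hence
$$\beta\in\Psi,\quad s_\beta\theta_0\le\theta_1\quad\Longrightarrow\quad\mathfrak g_\beta\subset Z. \tag{4}$$

## 2. A Formula for the Slice

In this section $Q_0$ has codimension one in $Y=\overline Q$, and $\theta_1=\theta_Q$. The slice $C=\iota^{-1}(Y)$ is a curve in $Z^\sigma$, and $C\setminus\{0\}=\iota^{-1}(Q)$.

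Choose $\xi\in C\setminus\{0\}$, and let $\Sigma\subset\Psi$ be the set of roots at which $\xi$ has a nonzero component. Let $M$, $N$ and $E$ be the monoid, the lattice and the real vector space generated by $\Sigma$.

The stabilizer $T_\xi$ is the common kernel of $N$, and it is $\theta$-stable. So $H=Z_G(T_\xi)^\circ$ is a $\theta$-stable connected reductive group. Its root system is $\Phi_H=\Phi\cap N$, and its root lattice is $N$. We write $W_H$ and $\ell_H$ for its Weyl group and length function.

### 2.1. The Kazhdan–Lusztig variety is toric

**Proposition 2.1.** *The orbit $T\xi$ is dense in $Z$, so $\dim E=n$. We have $\theta_1\in W_H\theta_0$, and $\theta_0<\theta_1$ in the Bruhat order of $\Phi_H$. There are vectors $\delta,\eta\in E$ such that*
$$\theta_0|_E=-s_\delta,\qquad \theta_1|_E=s_\eta,\qquad \ell_H(s_\delta)+\ell_H(s_\eta)=|\Phi_H^+|+n. \tag{5}$$

*Proof.* Put $m=\dim E=\dim T\xi$, so that $m\le n$. The element $\exp(-\xi/2)$ lies in $H$. Hence $\iota(\xi)\cap H$ is a Borel subgroup of $H$, and it contains a $\theta$-stable maximal torus of $H$. We can therefore choose $b\in B\cap H$ such that $h=\exp(-\xi/2)\,b$ satisfies
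$$\dot w:=h^{-1}\theta(h)\in N_H(T).$$
Then $\theta_1=w\theta_0$ with $w\in W_H$. In particular $\theta_0$ and $\theta_1$ preserve $E$ and agree on $E^\perp$.

We have $\exp(\xi)=b\,\dot w\,\theta(b)^{-1}$. So $\exp(\xi)\cdot B_{\theta_0}$ lies in the $(B\cap H)$-orbit of $B_{\theta_1}$, a Schubert cell in the flag variety $H\cdot B_{\theta_0}$ of $H$. It is also a point other than $B_{\theta_0}$ of the opposite cell through $B_{\theta_0}$. Thus $\theta_0<\theta_1$ in the Bruhat order of $\Phi_H$. In particular $\ell_H(\theta_1)>0$, so $r(\theta_1|_E)\ge1$.

On the other hand, $\theta_0$ fixes the nonzero vector $\beta+\theta_0\beta\in E$ for any $\beta\in\Sigma$. So $r(\theta_0|_E)\le m-1$. By (2),
$$n=2+r(\theta_0)-r(\theta_1)\le 2+(m-1)-1=m .$$
Equality must hold throughout. This proves that $T\xi$ is dense, and that $-\theta_0$ and $\theta_1$ act on $E$ as reflections.

The Kazhdan–Lusztig variety of $H$ for the pair $\theta_0<\theta_1$ lies in $Z$ and contains $T\xi$. So it equals $Z$, and $\ell_H(\theta_1)-\ell_H(\theta_0)=n$. This is the last identity in (5). ∎

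Thus $Z=\operatorname{Spec}\mathbb C[M]$, and $\Sigma$, $M$, $N$ and $H$ do not depend on the choice of $\xi$. We also record that
$$r(\theta_0)=r(\theta_1)+n-2. \tag{6}$$

### 2.2. The coordinate ring

**Theorem 2.2.** *The coordinate ring of $C$ is the monoid algebra of the image of $M$ in*
$$\mathcal A=N\big/(1-\theta_0)\big(N+\Lambda^{\theta_1}\big).$$

*Proof.* For $\lambda\in\Lambda^{\theta_1}$ we have $(1-\theta_0)\lambda=(w-1)\theta_0\lambda\in N$, so the quotient makes sense.

Proposition 2.1 applies to every point of $C\setminus\{0\}$, so all these points lie in the dense orbit $T\xi$. Let $t\in T$ and $s=t^{-1}\theta(t)$. Then $t\xi\in\mathfrak s$ if and only if $s\in T_\xi$. In that case $\iota(t\xi)=th\cdot B$. Since $s$ is central in $H$,
$$(th)^{-1}\theta(th)=s\dot w .$$
By (1), the point $\iota(t\xi)$ lies in $Q$ if and only if $s$ belongs to the torus $T_1=\{u^{-1}\theta_1(u):u\in T\}$. Therefore
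$$C\setminus\{0\}=\Gamma\xi,\qquad \Gamma=\{t\in T:\ t^{-1}\theta(t)\in T_\xi\cap T_1\}.$$

The annihilators of $T_\xi$ and $T_1$ in $\Lambda$ are $N$ and $\Lambda^{\theta_1}$. So the annihilator of $\Gamma$ is $(1-\theta_0)(N+\Lambda^{\theta_1})$. The ring $\mathbb C[C]$ is spanned by the restrictions to $\Gamma$ of the characters in $M$, and the theorem follows. ∎

Let $\widehat{\mathcal A}=N/(1-\theta_0)N$, a group of rank one, and let $D$ be its torsion subgroup. Let $\widehat M$ be the image of $M$ in $\widehat{\mathcal A}$, and put $\widehat C=\operatorname{Spec}\mathbb C[\widehat M]$. This curve is the closure of $(T\xi)^\sigma$. It has $|D|$ branches, and $C$ is a union of some of them.

Let $P\subset E$ be the weight lattice of $\Phi_H$, and let $\operatorname{pr}:\Lambda\to P$ be the orthogonal projection. Define
$$\kappa:P^{\theta_1}\to D,\qquad \kappa(\mu)=[(1-\theta_0)\mu].$$
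Since $\theta_0=\theta_1$ on $E^\perp$,
$$\mathcal A=\widehat{\mathcal A}\big/\kappa(\operatorname{pr}\Lambda^{\theta_1}). \tag{7}$$

### 2.3. The list of curves

We use the usual coordinates and positive roots in types $B$, $C$, $D$, with $D_3=A_3$. In $G_2$, the root $\alpha_1$ is short. In $F_4$, Table 1 uses the usual coordinates of the system $D_4$ formed by the *short* roots. The vectors $\delta$ and $\eta$ are given up to scalars.

**Proposition 2.3.** *Either $\widehat C$ is smooth, or $(\Phi_H,\delta,\eta)$ and $\widehat C$ are given by a row of Table 1. The kernel of $\kappa$ is $N^{\theta_1}$, except in row 4, where it consists of the vectors with integer coordinates. The map $\kappa$ is onto, except for $C_3$ in row 4 and for $C_4$ and $F_4$ in rows 8 and 9.*

**Table 1.**

| Row | $\Phi_H$ | $\delta$ | $\eta$ | $\widehat C$ |
|---|---|---|---|---|
| 1 | $B_2$ | $e_1$ | $e_1+e_2$ | node |
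| 2 | $G_2$ | $\alpha_1+\alpha_2$ | $2\alpha_1+\alpha_2$ | cusp |
| 3 | $D_3,\ C_3$ | $e_1+e_2$ | $e_1$ | node |
| 4 | $D_3,\ C_3$ | $e_1$ | $e_1+e_2$ | node |
| 5 | $B_3$ | $e_1+e_3$ | $e_1+e_2$ | node |
| 6 | $B_3,\ C_3$ | $e_1+e_2$ | $e_1+e_3$ | node |
| 7 | $C_3$ | $e_1+e_3$ | $e_1+e_2$ | tacnode |
| 8 | $D_4,\ C_4,\ F_4$ | $e_1+e_3$ | $e_1+e_2$ | $\mathcal L_3$ |
| 9 | $D_4,\ C_4,\ F_4$ | $e_1+e_2$ | $e_1+e_3$ | $\mathcal L_4$ |

The proof is in Appendix A. By (7), the number of branches of $C$ divides that of $\widehat C$. Outside row 2 each branch is smooth, and two of the lines in $\mathcal L_3$ or $\mathcal L_4$ form a node. This proves the first assertion of Theorem 1.1.

**Corollary 2.4.** *In any case of Table 1 where $\kappa$ is onto, $C$ has at most $2^{r(\theta_1)-1}$ branches.*

*Proof.* As $G$ is simply connected, $\operatorname{pr}\Lambda$ is the weight lattice of $\Phi\cap E$. In Table 1, either $\Phi\cap E=\Phi_H$, or $\Phi_H$ is the system of long roots in $B_3$, $B_4$ or $F_4$. In every case the two weight lattices agree, so $\operatorname{pr}\Lambda=P$.

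The cokernel of $\Lambda^{\theta_1}\to P^{\theta_1}$ therefore embeds in $H^1(\langle\theta_1\rangle,\Lambda\cap E^\perp)$. This group has order at most $2^{r(\theta_1|_{E^\perp})}=2^{r(\theta_1)-1}$. Now use (7). ∎

**Corollary 2.5.** *If $\mathfrak g_{\mathbb R}$ has real rank at most two and is not $G_{2(2)}$, then $C$ is smooth.*

*Proof.* By (6), rows 8 and 9 cannot occur, and $r(\theta_1)=1$ in rows 3–7. In these rows Corollary 2.4 gives smoothness, unless $\Phi_H=C_3$ in row 4. In that case the derived group of $H$ has real rank at least $r(\theta_0|_E)=2$. The only such form of type $C_3$ is the split one, which has real rank three, a contradiction.

In row 1, the derived group of $H$ has one-dimensional $\theta$-split tori in both a short and a long root direction. These are not conjugate, so its real rank is two. The center of $H$ contributes a further $r(\theta_1)-1$ to the real rank. Hence $r(\theta_1)=1$, and Corollary 2.4 applies. ∎

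### 2.4. Constructing degenerations for split forms

**Lemma 2.6.** *Let $\mathfrak g_{\mathbb R}$ be split, and let $I$ be a set of $n$ simple roots. Let $a=s_\delta$ be the reflection in a root $\delta\in\Phi_I$. Let $z\in W_I$ be an involution whose fixed space in $\mathbb RI$ is a line, with $z<a$ and $\ell(a)-\ell(z)=n$. Suppose that*
$$\Sigma_0=\{\beta>0:\ z\le s_\beta a<a\}$$
*spans $\mathbb RI$ and contains a root $\beta$ with $\langle\beta,\delta^\vee\rangle$ odd. Then there is a minimal degeneration with $\theta_0=-a$, $\theta_1=-z$ and $\Sigma\supset\Sigma_0$.*

*Proof.* A Cayley transform of a $\theta$-split maximal torus gives an orbit $Q_0$ with $\theta_0=-a$. Form $Z$ with $\theta_1=-z$. By (4), a general $\xi\in Z$ has nonzero components at all roots of $\Sigma_0$. So $T\xi$ has dimension at least $n$ and is dense in $Z$. Define $N$ from $\xi$ as before.

The dense orbit is $\sigma$-stable, so $\sigma\xi=c\xi$ for some $c\in T$. It contains a $\sigma$-fixed point if and only if $c\in t\theta(t)^{-1}T_\xi$ for some $t$. This holds if and only if $\mu(c)=1$, where $\mu$ generates the cyclic group $N^{\theta_0}\subset\mathbb Z\delta$.

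From $\sigma^2=1$ we get $\mu(c)^2=1$. Let $x_\beta$ be the coordinate of the root $\beta$ in the statement. The function $x_\beta\cdot\sigma^*x_\beta$ is $\sigma$-invariant and nonzero at $\xi$. Its weight is $\beta+\theta_0\beta=\langle\beta,\delta^\vee\rangle\delta$, an odd multiple of $\mu$. Hence $\mu(c)=1$.

A $\sigma$-fixed point of $T\xi$ gives an orbit $Q$ with $\theta_Q=\theta_1$ and $Q_0\subset\overline Q$. By (2), the codimension is one. ∎

Table 2 gives reduced words for $a=s_\delta$ and $z=-s_\eta$ on $E$ in several rows of Table 1. Node 2 is the central node in $A_3$ and $D_4$. For $C_3$ in row 3, and for $C_4$ and $F_4$ in rows 8 and 9, the words are read in the subsystem of short roots.

**Table 2.**

| Row | Type | $a$ | $z$ | Roots in $\Sigma_0$ |
|---|---|---|---|---|
| 2 | $G_2$ | $s_2s_1s_2$ | $s_2$ | $\alpha_2$ |
| 3 | $A_3$ | $s_1s_3s_2s_3s_1$ | $s_1s_3$ | $\alpha_1,\ \alpha_3$ |
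| 4 | $C_3$ | $s_1s_2s_3s_2s_1$ | $s_1s_3$ | $\alpha_1,\ \alpha_1+\alpha_2$ |
| 6 | $C_3$ | $s_2s_1s_3s_2s_3s_1s_2$ | $s_2s_1s_3s_2$ | $\alpha_2,\ \alpha_1+\alpha_2$ |
| 7 | $C_3$ | $s_1s_3s_2s_3s_1$ | $s_1s_3$ | $\alpha_1,\ \alpha_3$ |
| 8 | $D_4$ | $s_1s_3s_4s_2s_4s_3s_1$ | $s_1s_3s_4$ | $\alpha_1,\ \alpha_3,\ \alpha_4$ |
| 9 | $D_4$ | $s_2s_1s_3s_4s_2s_4s_3s_1s_2$ | $s_2s_1s_3s_4s_2$ | $\alpha_2,\ \alpha_2+\alpha_i\ (i=1,3,4)$ |

For each listed root $\beta$, the element $s_\beta a$ is obtained by deleting one letter of $a$. The resulting word is reduced and contains a word for $z$. The set $\Sigma_0$ is also $\theta_0$-stable, because $s_{\theta_0\beta}\,a=(s_\beta a)^{-1}$.

It follows that Lemma 2.6 applies to rows 2, 3, 4, 7, 8 and 9 of Table 2. In rows 8 and 9 it also applies with $\Phi_I=F_4$, where $\ell(a)-\ell(z)=15+13-24=4$.

In all these cases $\Phi_H=\Phi_I$. In row 2 this is because $za\in W_H$ has order six. In the other rows, $\Sigma_0$ generates $\mathbb ZI$.

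## 3. The Exceptional Types

**Proposition 3.1.** *For an exceptional form that is not split, every slice is smooth or a node. For the split exceptional forms, the other singularities occur exactly as stated in Theorem 1.1.*

*Proof.* The non-split forms of $G_2$ and $F_4$ are covered by Corollary 2.5. In type $E$, a singularity other than a node requires $\Phi_H=D_4$ and four branches. Then $r(\theta_1)\ge3$ by Corollary 2.4, so $r(\theta_0)\ge5$ by (6). The non-split forms of type $E$ have real rank at most four.

By Table 1, a cusp requires a subsystem $G_2$, a tacnode a subsystem $C_3$, and four branches a subsystem of rank four. It remains to construct the examples.

For a degeneration given by Lemma 2.6, the lattice $\Lambda^{\theta_1}$ is the intersection of $\Lambda$ with the $(-1)$-eigenspace of $z$. If it lies in $N=\mathbb ZI$, then $C=\widehat C$ by Theorem 2.2.

In $G_2$ and $F_4$ this containment is automatic, since $\Lambda$ is the root lattice. Rows 2, 7, 8 and 9 give the cusp, the tacnode, $\mathcal L_3$ and $\mathcal L_4$.

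In $E_6$, $E_7$ and $E_8$, take $I$ of type $D_4$ and use row 8. Suppose that
$$\lambda=c_1\alpha_1+c_3\alpha_3+c_4\alpha_4\in\Lambda,$$
in the numbering of $D_4$. Two of the three legs of $D_4$ continue in the Dynkin diagram of $G$. Pairing $\lambda$ with the next simple coroot on each shows that two of the $c_i$ are integers. Pairing with $\alpha_2^\vee$ shows that the third is too. So $C=\mathcal L_3$. Applying $s_2$ gives the same containment for row 9, where $C=\mathcal L_4$. ∎

## 4. The Classical Types

**Proposition 4.1.** *For a classical pair, every slice is smooth or a node.*

*Proof.* Row 7 can occur only in type $C$. There $e_3\in\Lambda^{\theta_1}$ and $e_3\notin N$. By (7) and Proposition 2.3, $C$ has one branch and is smooth.

In rows 8 and 9, the group $G$ has type $B$, $C$ or $D$, and $E$ is spanned by four of the standard coordinate vectors. These rows are invariant under the diagram automorphisms of $D_4$. So we may assume that the $e_i$ of Table 1 are those coordinate vectors, up to sign. Then $e_4\in\Lambda^{\theta_1}$ and $e_4\notin N$, so $C$ has at most two branches. ∎

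This completes the proof of Theorem 1.1.

**Proposition 4.2.** *For $\mathfrak{so}(3,3)$ and $\mathfrak{so}(4,4)$, every slice is smooth.*

*Proof.* If $\widehat C$ is singular, then $\Phi_H$ is $D_3$ or $D_4$, so $\kappa$ is onto. By Corollary 2.4 we may assume $r(\theta_1)\ge2$. Then $\Phi=D_4$, $\Phi_H=D_3$, and $\theta_1=-1$ on $E^\perp$. Using triality, we may take $E^\perp=\mathbb Re_4$.

The involution defining $\mathfrak{so}(4,4)$ is inner, so $\theta_1$ changes an even number of signs. This forces $\eta=e_1$, which is row 3. Then $e_2\in\Lambda^{\theta_1}$ and $e_2\notin N$, so $C$ is smooth. ∎

**Proposition 4.3.** *Some orbit closure is singular in codimension one for each of $\mathfrak{sl}(5,\mathbb R)$, $\mathfrak{sp}(6,\mathbb R)$, and $\mathfrak{so}(p,q)$ with $p>q\ge3$.*

*Proof.* For $\mathfrak{sl}(5,\mathbb R)$, apply Lemma 2.6 to row 3 with $I=\{\alpha_1,\alpha_2,\alpha_3\}$. If $c_1\alpha_1+c_3\alpha_3\in\Lambda$, then pairing with $\alpha_4^\vee$ and $\alpha_2^\vee$ shows that $c_1,c_3\in\mathbb Z$. So $C=\widehat C$ is a node.

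For $\mathfrak{sp}(6,\mathbb R)$, apply Lemma 2.6 to row 4. Here $\kappa=0$, so again $C$ is a node.

For $\mathfrak{so}(p,q)$, write $\mathbb C^{p+q}=V_+\oplus V_-$ with $\dim V_-=q$. Let $X'$ be the variety of isotropic subspaces $F$ of dimension $q-1$. Since $p>q$, its Picard group is generated by the Plücker bundle $\mathcal O(1)$, whose space of sections is $\bigwedge^{q-1}(\mathbb C^{p+q})^*$.

The Gram determinant of the projection $F\to V_-$ is a nonzero $K$-invariant section $f$ of $\mathcal O(2)$. The group $K$ is semisimple and has no invariants in $\bigwedge^{q-1}\mathbb C^{p+q}$, so it stabilizes no hyperplane section. The divisor of $f$ is therefore reduced and irreducible.

By the Cauchy–Binet formula, $f$ is the sum of the squares of the maximal minors of $F\to V_-$. So its divisor is singular wherever this map drops rank. That locus is nonempty and has codimension at most two in $X'$. The preimage of the divisor in $X$ is the required orbit closure. ∎

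**Example.** In the notation of [Wys12], the degeneration just used for $\mathfrak{sl}(5,\mathbb R)$ goes from the orbit $(1,2)(3,4)$ to the orbit $(1,4)$. The same curve $\widehat C$ appears for $\mathfrak{sl}(4,\mathbb R)$. There, however, $\frac12(\alpha_1+\alpha_3)$ is a weight, and it separates the two branches. They belong to the two orbits $\pm(1,2)(3,4)$.

## 5. Normality of Orbit Closures

### 5.1. Reduction to codimension one

For a simple root $\alpha$, let $\pi_\alpha:X\to G/P_\alpha$ be the usual $\mathbb P^1$-bundle. For a closed irreducible subvariety $Y\subset X$, put $s_\alpha\cdot Y=\pi_\alpha^{-1}\pi_\alpha(Y)$. The next proof adapts Brion's descending induction [Bri01], which treats the case where the maps $Y\to\pi_\alpha(Y)$ are birational.

**Proposition 5.1.** *Suppose that $Y$, and every variety obtained from $Y$ by a sequence of the operations $s_\alpha\cdot$, is regular in codimension one. Then $Y$ is normal.*

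*Proof.* We use descending induction on $\dim Y$. Let $\nu:\widetilde Y\to Y$ be the normalization, and suppose that $\mathcal F=\nu_*\mathcal O_{\widetilde Y}/\mathcal O_Y$ is nonzero. Let $Y_0$ be an irreducible component of its support. Since $Y_0\neq X$, there is a simple root $\alpha$ with $s_\alpha\cdot Y_0\ne Y_0$. Write $\pi=\pi_\alpha$, $S=\pi(Y)$ and $Y'=s_\alpha\cdot Y$.

If $Y'=Y$, then each component of the non-normal locus is a union of fibers of $\pi$, contrary to the choice of $\alpha$. So $Y$ is a divisor in $Y'$, of some degree $d\ge1$ over $S$. By induction $Y'$ is normal, and hence so is $S$.

The sheaf $R^1\pi_*\mathcal O_Y$ is a quotient of $R^1\pi_*\mathcal O_X=0$. We therefore have an exact sequence
$$0\to\pi_*\mathcal O_Y\to\pi_*\nu_*\mathcal O_{\widetilde Y}\to\pi_*\mathcal F\to0 .$$
The sheaf $\mathcal F$ has a subsheaf with support $Y_0$, and $\pi$ is generically finite on $Y_0$. So $\pi_*\mathcal F\ne0$. Its support has codimension at least two in $S$, because $Y$ is regular in codimension one. The middle term is torsion-free. We thus reach a contradiction once we show that $\pi_*\mathcal O_Y$ is reflexive.

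The class group of $Y'$ is $\pi^*\mathrm{Cl}(S)\oplus\mathbb Z\,\mathcal O(1)$, where $\mathcal O(1)$ has degree one on the fibers. So the ideal of $Y$ in $Y'$ is $\pi^*\mathcal M\otimes\mathcal O(-d)$ for a reflexive sheaf $\mathcal M$ of rank one on $S$. Pushing forward gives
$$0\to\mathcal O_S\to\pi_*\mathcal O_Y\to\mathcal M\otimes R^1\pi_*\mathcal O(-d)\to0 .$$
Since $R^1\pi_*\mathcal O(-d)$ is locally free, both outer terms are reflexive. Hence so is the middle one. ∎

### 5.2. Proof of Theorem 1.3

**The forms not in the list.** These fall into three groups.

- *The forms of real rank at most two other than $G_{2(2)}$, and the forms $\mathfrak{so}(3,3)=\mathfrak{sl}(4,\mathbb R)$ and $\mathfrak{so}(4,4)$.* By Corollary 2.5 and Proposition 4.2, all orbit closures are regular in codimension one. They are then normal by Proposition 5.1.
- *The forms $\mathfrak{su}(p,q)$, $\mathfrak{sl}(m,\mathbb H)$, $\mathfrak{sp}(p,q)$ and $\mathfrak{so}^*(2m)$.* Every step in the weak order is birational [Wys12, Chapters 2, 4, 5]. For groups of these types, this implies that all orbit closures are normal [Bri01].
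- *The form $E_{7(-25)}$.* Here $G/K$ is the open $G$-orbit in a product of two cominuscule flag varieties. For simply laced $G$, all Borel orbit closures in such a product are normal [AP16]. The $B$-orbit closures in $G/K$ and the $K$-orbit closures in $G/B$ have the same singularities.

**The forms in the list.** We first show that a singularity in codimension one is inherited from a real Levi subalgebra. Let $R$ be a parabolic subgroup opposite to $\theta(R)$, and put $L=R\cap\theta(R)$. The $K$-orbit of $R$ is open in $G/R$. Its preimage in $X$ is $K\times^{L^\theta}X_L$, where $X_L$ is the flag variety of $L$.

Suppose that an $(L^\theta)^\circ$-orbit closure $Y_L\subset X_L$ is singular in codimension one. Then so is $L^\theta Y_L$, a finite union of translates of $Y_L$. Hence so is $K\times^{L^\theta}(L^\theta Y_L)$, which is open in a $K$-orbit closure.

The Satake diagrams give the following simple factors of real Levi subalgebras:

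- $\mathfrak{sl}(5,\mathbb R)$ in $\mathfrak{sl}(m,\mathbb R)$ and in $\mathfrak{so}(m,m)$, for $m\ge5$;
- $\mathfrak{sp}(6,\mathbb R)$ in $\mathfrak{sp}(2m,\mathbb R)$, for $m\ge3$;
- $\mathfrak{so}(5,3)$ in $E_{6(2)}$, $\mathfrak{so}(7,3)$ in $E_{7(-5)}$, and $\mathfrak{so}(11,3)$ in $E_{8(-24)}$.

Together with Propositions 3.1 and 4.3, this covers the whole list. ∎

### 5.3. Notes on individual orbit closures

For the pairs listed in Theorem 1.3, our results do not decide the normality of every individual orbit closure. Theorem 2.2 decides regularity in codimension one, which is necessary, and Proposition 5.1 gives a sufficient condition. Table 1 shows that the cusp is the only singular slice with one branch. This suggests the following question, which we leave open.

**Question.** Outside type $G_2$, is every unibranch $K$-orbit closure normal?

## Appendix A. Case-by-case proof of Proposition 2.3

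Lengths and Bruhat order now refer to $\Phi_H$. Put $a=s_\delta$ and $z=-s_\eta$ on $E$, so that $z<a$. The set $\Psi_H=\Psi\cap\Phi_H$ consists of the positive roots made negative by $a$. Its subset $\Sigma$ generates the root lattice $N$. We use three further observations.

**(a)** If $\beta\in\Psi_H$ and $z\le s_\beta a$, then $\beta\in\Sigma$. This follows from (4). In particular, the roots in Table 2 lie in $\Sigma$.

**(b)** For dominant $\omega$, the relation $z<a$ gives $(z\omega-a\omega,\omega)\ge0$. Equivalently,
$$\frac{(\omega,\delta)^2}{(\delta,\delta)}+\frac{(\omega,\eta)^2}{(\eta,\eta)}\ge(\omega,\omega).$$

**(c)** Suppose that $\Phi_H$ has two root lengths. Then we cannot have $\theta_0<\theta_1$, with length difference $n$, in the subsystem of long roots. Otherwise the Kazhdan–Lusztig variety of the long root subgroup would be an $n$-dimensional closed subvariety of $Z$, hence all of $Z$. Then $\Sigma$ would consist of long roots and could not generate $N$.

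### A.1. The possible root systems

Every component of $\Phi_H$ meets $\Psi_H$, so $s_\delta$ acts nontrivially on every component. Thus either $\Phi_H$ is irreducible, or it is $A_1\times A_1$ with the factors interchanged. Here we treat $n\ge3$; ranks one and two are handled in A.2.

A reflection that preserves $\Phi_H$ but lies outside $W_H$ generates with $W_H$ a larger Weyl group, in which $W_H$ is normal. For $n\ge3$ this happens only in type $D_n$. There the reflection is a sign change (up to triality when $n=4$), of length at most $2n-2$.

We have $-s_\delta\in W_Hs_\eta$. So if $-1\notin W_H$, exactly one of the two reflections lies outside $W_H$. If $-1\in W_H$, both or neither do. This excludes $E_6$, and $A_n$ for $n\ge4$. We apply the length identity in (5) to the other types.

*Types $E_7$ and $E_8$.* Reflections have length at most $33$ and $57$, respectively. The required sums are $70$ and $128$, so there are no solutions.

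*Type $D_n$.* The required sum is $n^2$. The two longest root reflections are those in $e_1+e_2$ and $e_1+e_3$, of lengths $4n-7$ and $4n-9$.

- For odd $n$ we need $6n-9\ge n^2$. So $n=3$ and $\{\delta,\eta\}=\{e_1+e_2,\,e_1\}$.
- For even $n$, two sign changes are too short, and two root reflections require $8n-14\ge n^2$. So $n=4$ and $\{\delta,\eta\}=\{e_1+e_2,\,e_1+e_3\}$.

In both cases $z<a$ holds for either order of $\delta$ and $\eta$. This follows from Table 2, since multiplication by $-1$ reverses the Bruhat order and interchanges the roles of $\delta$ and $\eta$.

*Types $B_n$ and $C_n$.* The required sum is $n^2+n$. In one conjugacy class, the two longest reflections are those in $e_1+e_2$ and $e_1+e_3$, of lengths $4n-5$ and $4n-7$. In the other, the longest is that in $e_1$, of length $2n-1$. The solutions are:

- $\{e_1+e_2,\,e_1+e_3\}$ for $n=3,4$;
- $\{e_1+e_2,\,e_1\}$ for $n=3$;
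- $\delta=\eta=e_1+e_2$ for $n=5$.

The last violates (b) with $\omega=(1,1,1,1,1)$. By (c), type $B_4$ is excluded, as is $B_3$ with $\{e_1+e_2,\,e_1\}$.

*Type $F_4$.* In this paragraph we use the usual coordinates of $F_4$. The required sum is $28=15+13$. The reflections of length $15$ are those in $e_1+e_2$ and $e_1$. The reflections of length $13$ are those in $e_1+e_3$ and $\frac12(1,1,1,1)$.

- The pair of long roots is excluded by (c).
- The pair $\{e_1+e_2,\,\frac12(1,1,1,1)\}$ violates (b) with $\omega=e_1$.
- The pair $\{e_1,\,e_1+e_3\}$ violates (b) with $\omega=e_1+e_2$.

The remaining pair consists of the two highest roots of the short subsystem $D_4$.

So for $n\ge3$ we are left with rows 3–9 of Table 1.

### A.2. Ranks one and two

Consider types $A_1$, $A_1\times A_1$ and $A_2$, and type $B_2$ with $\delta=e_1+e_2$. In these cases $N$ has a basis in $\Psi_H$ that $\theta_0$ permutes transitively. Every root of $\Psi_H$ is a sum of at most two basis vectors. So $\widehat{\mathcal A}=\mathbb Z$, and $\widehat M$ is generated by a subset of $\{1,2\}$. As $\widehat M$ generates the group, it contains $1$, and $\widehat C$ is smooth.

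In $B_2$ both reflections have length three, so the only other choice is $\delta=e_1$. Observation (c) excludes $\eta=e_1$, leaving row 1. Here $\widehat{\mathcal A}=\mathbb Z^2/\mathbb Z(2e_2)$ and $\Psi_H=\{e_1,\,e_1\pm e_2\}$. Both classes $x=[e_1]$ and $x'=[e_1+e_2]$ are needed to generate the group, and $2x=2x'$. So $\widehat C$ is a node. We have $\kappa(-y,y)=[2ye_2]$, which is nonzero exactly when $y\notin\mathbb Z$.

In $G_2$, the reflection $\theta_0$ interchanges two short roots that form a basis of $N$. So $\langle\,\cdot\,,\delta^\vee\rangle$ identifies $\widehat{\mathcal A}$ with $\mathbb Z$. The length of $a$ is three or five.

- If $\delta$ is long, the values on $\Psi_H$ lie in $\{1,2\}$, and $\widehat C$ is smooth.
- If $a=s_1s_2s_1s_2s_1$, then $\alpha_1\in\Sigma$ by (a). It has value $1$, so $\widehat C$ is smooth.
- If $a=s_2s_1s_2$, the values on $\Psi_H$ are $3,2,3$, so $\widehat C$ is a cusp. Observation (c) excludes $z=s_1$, leaving row 2.

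### A.3. Rank three

*Row 4.* Here $N$ is the lattice of integer vectors with even sum, and $(1-\theta_0)N$ is generated by $2e_2$ and $2e_3$. So $D=\mathbb Z/2$. The roots of $\Psi_H$ have classes $x=[e_1\pm e_2]$, $x'=[e_1\pm e_3]$ and, in type $C_3$, $[2e_1]=2x=2x'$. Thus $\widehat C$ is a node. We have $\kappa(\mu)=[2\mu_2e_2+2\mu_3e_3]$, which is nonzero exactly when $\mu$ has non-integer coordinates.

In the other rows, $\delta=e_1+e_j$ with $\{j,k\}=\{2,3\}$. Then $\theta_0$ interchanges $e_1$ and $e_j$ and negates $e_k$, so
$$(1-\theta_0)\mu=(\mu_1-\mu_j)(e_1-e_j)+2\mu_ke_k. \tag{8}$$
Call $\langle\beta,\delta^\vee\rangle$ the *degree* of $\beta$.

*Type $B_3$ (rows 5 and 6).* Here $N=\mathbb Z^3$ and $D=\{0,[e_k]\}$. Every root of $\Psi_H$ other than $\delta$ has degree one, and $[\delta]=2[e_1]$. Both classes of degree one are therefore needed, and $\widehat C$ is a node. By (8), $\kappa(\mu)\ne0$ exactly when $\mu\notin\mathbb Z^3$. Such a $\mu$ exists in $P\cap\eta^\perp$.

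*Types $D_3$ and $C_3$ (rows 3, 6 and 7).* Now $N$ is the even lattice, and $D=\mathbb Z/2$ is generated by $[e_1-e_j]=[2e_k]$. Let $x,x'$ be the two classes of degree one. Every root of $\Psi_H$ has one of these classes, with two exceptions: $\delta$ has class $2x=2x'$, and the long roots in type $C_3$ have class $x+x'$.

In rows 3 and 6, the two roots in Table 2 represent $x$ and $x'$. So $\widehat C$ is a node.

In row 7,
$$\Psi_H=\{e_1-e_2,\ e_2+e_3,\ \delta,\ 2e_1,\ 2e_3\}.$$
The first two roots have the same class $x$. So $\widehat M$ must also contain $y=[2e_3]$, which satisfies $2y=4x$ and $y\ne2x$. Thus $\widehat C$ is a tacnode.

In these three rows, every $\mu\in P^{\theta_1}$ has integer coordinates. By (8), $\kappa(\mu)\ne0$ exactly when their sum is odd. This holds for $\mu=e_j$.

### A.4. Rank four

In all three types, $N$ is the root lattice of the system $D_4$ used in Table 1. We define the degree as in A.3.

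*Row 8.* The vectors $\alpha_1,\alpha_3,\alpha_4,\delta$ form a basis of $N$. We have $\theta_0\delta=\delta$ and $\theta_0\alpha_i=\delta-\alpha_i$ for $i=1,3,4$. Writing $x_i=[\alpha_i]$, we get
$$\widehat{\mathcal A}=\langle x_1,x_3,x_4\mid 2x_1=2x_3=2x_4\rangle\cong\mathbb Z\oplus(\mathbb Z/2)^2 .$$
The roots of degree one in $\Psi_H$ are the $\alpha_i$ and the $\delta-\alpha_i$, and they lie in $\Sigma$ by (a). All other roots of $\Psi_H$ have degree two. Every class of degree two is a sum of two of the $x_i$. So $\widehat M$ is generated by the $x_i$, and $\widehat C=\mathcal L_3$.

*Row 9.* Conjugation by $s_2$ gives the same group, with $x_i=[\alpha_2+\alpha_i]$. The fourth class of degree one is $[\alpha_2]=x_3+x_4-x_1$. All four classes lie in $\widehat M$ by (a). So $\widehat M$ contains every class of positive degree, and $\widehat C=\mathcal L_4$.

Finally, take $\Phi_H=D_4$ in either row. Then $e_4\in P^{\theta_1}$ and $\kappa(e_4)=[2e_4]=x_4-x_3$. By triality, $\kappa$ is onto. Since $|P/N|=4$, its kernel is $N^{\theta_1}$. The weight lattices of $C_4$ and $F_4$ lie between $N$ and the weight lattice of $D_4$, and contain $N$ with index two and one, respectively. So in those types $\kappa$ has the same kernel and is not onto. ∎
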